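# The entropy equality for the Navier–Stokes–Fourier system in the supercritical range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbatiello, Bulíček and Kaplický constructed weak solutions of the three-dimensional incompressible generalized Navier–Stokes–Fourier system that satisfy the entropy equality, for growth exponents $p\ge 11/5$. We prove the equality for all $p>9/5$ in three dimensions and all $p>3/2$ in two. This includes the three-dimensional Newtonian fluid with temperature-dependent viscosity. We also show that, in this range, *every* weak solution obeying the local balance of total energy and the entropy inequality satisfies the entropy equality. The main step, which uses no constitutive law, is that a nonnegative anomalous dissipation is concentrated on a set of parabolic dimension less than 2.

## 1. Introduction and results

Let $d\in\{2,3\}$, let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $Q=(0,T)\times\Omega$. We study

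$$\partial_tv+\operatorname{div}(v\otimes v-S)+\nabla\pi=0,\qquad \operatorname{div}v=0,\qquad S=S^*(\theta,Dv),\tag{1.1}$$

$$\partial_t\theta+\operatorname{div}(\theta v-\kappa(\theta)\nabla\theta)=S:Dv,\tag{1.2}$$

with $v=0$ and $\theta=\hat\theta$ on $\partial\Omega$, and initial data $(v_0,\theta_0)$. Here $Dv$ is the symmetric gradient. The *entropy equality* for $\eta=\log\theta$ is

$$\partial_t\eta+\operatorname{div}(\eta v-\kappa(\theta)\nabla\eta)=\frac{S:Dv}{\theta}+\kappa(\theta)|\nabla\eta|^2.\tag{1.3}$$

Apart from the range of $p$, our hypotheses are those of [1]. The functions $\kappa$ and $S^*:(0,\infty)\times\mathbb R^{d\times d}_{\rm sym}\to\mathbb R^{d\times d}_{\rm sym}$ are continuous, and for some positive constants $c,C,m$,

$$\begin{gathered}
c\le\kappa\le C,\qquad (S^*(\theta,\xi)-S^*(\theta,\xi')):(\xi-\xi')\ge0,\qquad S^*(\theta,0)=0,\\
S^*(\theta,\xi):\xi\ge c|\xi|^p-C,\qquad |S^*(\theta,\xi)|\le C(1+|\xi|)^{p-1},\\
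v_0\in L^2_{0,\rm div},\qquad \theta_0\in L^1(\Omega),\qquad \hat\theta\in W^{1,2}\cap L^\infty(\Omega),\qquad \theta_0,\hat\theta\ge m.
\end{gathered}\tag{H}$$

Set

$$p_0=\frac{3d}{d+2},\qquad p_1=\frac{3d+2}{d+2}.$$

Thus $(p_0,p_1)=(9/5,11/5)$ for $d=3$ and $(3/2,2)$ for $d=2$. For $p\ge p_1$ the velocity is an admissible test function in (1.1). For $p>p_0$ the cubic energy flux is compact, so the local balance of total energy is stable under approximation.

### Previous results

The entropy equality was proved for $d=3$, $p\ge11/5$ in [1], and used in [2] to prove exponential stability. Abbatiello, Bulíček and Lear [4] obtained it for a model with buoyancy and slip boundary conditions, again for $p\ge11/5$. Bulíček, Kaplický and Wintrová [7] treated $d=2$, $p\ge2$, and derived renormalization and time-continuity properties from it.

For $p<p_1$ the existence theory provides the entropy or internal energy *inequality*. See [13, 6] for $p=2$, [8] for $p>9/5$, and [4, 3] for $p>6/5$. The 2026 paper [3] treats the boundary conditions above and states that its authors are unable to handle the equality. To my knowledge, (1.3) was not known for the coupled system with large data for any $p<p_1$.

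### New results

Throughout, $p>p_0$. A *flow* on a cylinder $I\times\Omega$ is a pair

$$v\in L^\infty(I;L^2)\cap L^p(I;W^{1,p}),\qquad S\in L^{p'}(I\times\Omega;\mathbb R^{d\times d}_{\rm sym})$$

such that $\operatorname{div}v=0$ and $\int v\cdot\partial_t\psi+(v\otimes v-S):\nabla\psi=0$ for all solenoidal $\psi\in C_c^\infty(I\times\Omega)$. No boundary condition or constitutive law is imposed.

Fix a radial mollifier $0\le\rho\in C_c^\infty(B_1)$. A subscript $\varepsilon$ denotes spatial mollification at scale $\varepsilon$. The *anomalous dissipation* of Duchon and Robert [12] is

$$\mathcal A(v)=\lim_{\varepsilon\to0}\mathcal A_\varepsilon(v),\qquad \mathcal A_\varepsilon(v)=-\mathcal R_\varepsilon:\nabla v_\varepsilon,\qquad \mathcal R_\varepsilon=(v\otimes v)_\varepsilon-v_\varepsilon\otimes v_\varepsilon .$$

Lemma 4 shows that the limit exists in distributions for every flow. If there is a pressure $\pi\in L^{3/2}_{\rm loc}+L^{p'}_{\rm loc}$, the same computation gives

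$$\partial_t\tfrac12|v|^2+\operatorname{div}\big((\tfrac12|v|^2+\pi)v-Sv\big)+S:Dv=-\mathcal A(v).$$

The local balance of the total energy $\frac12|v|^2+\theta$ therefore has the pressure-free form

$$\partial_t\theta+\operatorname{div}(\theta v-\kappa(\theta)\nabla\theta)=S:Dv+\mathcal A(v).\tag{1.4}$$

Let $C_r(t,x)=(t-r^2,t+r^2)\times B_r(x)$, and let $\mathcal P^s$ be the Hausdorff measure defined by these cylinders. For $p_0<p<p_1$ put

$$s=\frac{6(p_1-p)}{3-p}\in(0,2).$$

**Theorem 1 (existence).** *Assume (H) with $p>p_0$. There is a pair $(v,\theta)$ with the following properties, where $S=S^*(\theta,Dv)$ and $\eta=\log\theta$.*

1. *The pair $(v,S)$ is a flow on $Q$, we have $\theta\ge m$, and*
$$\begin{aligned}
&v\in C_w([0,T];L^2_{0,\rm div})\cap L^p(0,T;W^{1,p}_{0,\rm div}),\\
&\theta\in L^\infty(0,T;L^1)\cap L^a(Q)&&(1\le a<\tfrac{d+2}d),\\
&\theta-\hat\theta\in L^a(0,T;W_0^{1,a})&&(1\le a<\tfrac{d+2}{d+1}),\\
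&\theta^\alpha\in L^2(0,T;W^{1,2})&&(0<\alpha<\tfrac12),\\
&\eta\in L^2(0,T;W^{1,2})\cap C([0,T];L^a)&&(1\le a<\infty).
\end{aligned}$$
*Moreover, $(v(t),\theta(t))\to(v_0,\theta_0)$ in $L^2\times L^1$ as $t\to0$.*

2. *The entropy equality (1.3) and the energy balance (1.4) hold against all $\varphi\in C_c^\infty((-\infty,T)\times\Omega)$, with initial values $\log\theta_0$ and $\theta_0$.*

3. *$\mathcal A(v)$ is a finite nonnegative measure. If $p<p_1$, it is concentrated on a $\mathcal P^s$-null set.*

4. *If $\frac12\|v(T)\|_2^2+\int_QS:Dv=\frac12\|v_0\|_2^2$, then $\mathcal A(v)=0$ and $\theta\in C([0,T];L^1)$. This always holds for $p\ge p_1$, where also $v\in C([0,T];L^2)$ and $\partial_tv\in L^{p'}(0,T;(W^{1,p}_{0,\rm div})^*)$.*

For $d=3$ and $p\ge11/5$ this recovers the main theorem of [1] in full. The next theorem shows that the entropy equality does not depend on the construction or on the boundary conditions.

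**Theorem 2 (the entropy inequality is an equality).** *Let $(v,S)$ be a flow on $Q$ with $p>p_0$, and let $0\le\kappa\in L^\infty(Q)$. Let $\theta=e^\eta$ and $f$ satisfy*

$$\eta,\nabla\eta\in L^2_{\rm loc}(Q),\qquad \theta(1+|v|+|\nabla\eta|),\ f,\ f/\theta\in L^1_{\rm loc}(Q).$$

*Suppose that, in distributions,*

$$\partial_t\theta+\operatorname{div}(\theta v-\kappa\nabla\theta)\le f+\mathcal A(v),\tag{1.5}$$

$$\sigma:=\partial_t\eta+\operatorname{div}(\eta v-\kappa\nabla\eta)-f/\theta-\kappa|\nabla\eta|^2\ge0.\tag{1.6}$$

*Then $\sigma=0$.*

With $f=S:Dv$, condition (1.5) is the local inequality for the total energy. Both theorems rest on the following result.

**Theorem 3 (size of the anomalous dissipation).** *Let $(v,S)$ be a flow. If $p\ge p_1$, then $\mathcal A(v)=0$. If $p_0<p<p_1$ and $\mathcal A(v)\ge0$, then $\mathcal A(v)$ is concentrated on a $\mathcal P^s$-null set.*

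The first assertion is classical. For $d=3$ and $p=2$ the second gives $s=6/5$. For constant viscosity, partial regularity [9] gives the better exponent 1, but Theorem 3 allows an arbitrary stress.

For $p<p_1$ I do not claim that $\mathcal A(v)=0$ or that $\theta\in C([0,T];L^1)$. The entropy equality holds even if kinetic energy is dissipated anomalously. The range $p\le p_0$ is not treated.

### Method

The entropy defect, restricted to bounded temperatures, is dominated by $\mathcal A(v)$. It also cannot charge $\mathcal P^d$-null sets. Theorem 3 therefore forces it to vanish.

To prove Theorem 3 we follow the trajectories of the velocity mollified at a single scale, and cut them into tubes of intrinsic duration. Tubes of small Reynolds number obey a Caccioppoli inequality. Tubes of large Reynolds number are rare enough to give the dimension bound.

We borrow Wolf's local pressure [18], the frames moving with the mollified flow of Vasseur [17] and Yang [19], and intrinsic scaling as in [14]. The principle that sources on sets of zero capacity act only at infinite values of the solution comes from the theory of renormalized solutions [10].

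## 2. A local energy identity

Put $q=p(d+2)/d$. Then $q>3$ and $p>3/2$. On a ball $B$, the Gagliardo–Nirenberg inequality reads

$$\|w\|_{L^q(B)}^q\le C\|w\|_{L^2(B)}^{2p/d}\|w\|_{W^{1,p}(B)}^p .\tag{2.1}$$

In particular, the velocity of a flow on $I\times B$ belongs to $L^q(I\times B)$.

Let $\mathcal H(B)$ be the closed subspace of $L^2(B;\mathbb R^d)$ of fields with zero divergence and curl. Such fields are gradients and have harmonic components, so mollification leaves them unchanged.

**Lemma 4.** *Let $(v,S)$ be a flow on $I\times B$. Let $g\in L^\infty(I\times B)$ with $g(t)\in\mathcal H(B)$ for a.e. $t$. Define*

$$\begin{gathered}
w=v-g,\qquad W=v\otimes v-g\otimes g=w\otimes w+w\otimes g+g\otimes w,\\
\pi=(-\Delta)^{-1}\operatorname{div}\operatorname{div}\big(1_B(W-S)\big),\qquad F=W-S+\pi\,\mathrm{Id},
\end{gathered}$$

$$h(t)=\frac1{|I|}\int_I\Big(w(t')-w(t)-\int_{t'}^t\operatorname{div}F\Big)\,dt',\qquad u=w+h.\tag{2.2}$$

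*Then $h(t)$ has zero divergence and curl in $B$, and $\partial_tu+\operatorname{div}F=0$. For every Lipschitz $\varphi$ with compact support in $I\times B$,*

$$\begin{aligned}
\lim_{\varepsilon\to0}\int\mathcal A_\varepsilon(v)\varphi=\int\Big[&\tfrac12|u|^2\partial_t\varphi+\tfrac12|w|^2v\cdot\nabla\varphi-\varphi\,w\otimes w:\nabla g\\
&+W:\nabla(h\varphi)+\pi u\cdot\nabla\varphi-S:\nabla(u\varphi)\Big].
\end{aligned}\tag{2.3}$$

*Proof.* The Calderón–Zygmund theorem gives $\pi\in L^{3/2}+L^{p'}$, and $\operatorname{div}\operatorname{div}F=0$ in $B$. Both $g$ and $\operatorname{div}(g\otimes g)=\nabla|g|^2/2$ are gradients. Hence, for a.e. $t,t'$, the integrand in (2.2) annihilates solenoidal test fields. It is also divergence free. This proves the assertion about $h$. The equation for $u$ follows from (2.2).

At distance greater than $\delta\in(0,1]$ from $\partial B$ we have $h=h_\delta$. There, (2.2) holds with $w_\delta,F_\delta$ in place of $w,F$, and so

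$$|h(t)|+|\nabla h(t)|\le C\delta^{-d-2}\Big(\|w(t)\|_{L^1(B)}+|I|^{-1}\|w\|_{L^1(I\times B)}+\|F\|_{L^1(I\times B)}\Big).\tag{2.4}$$

Mollify the equation for $u$ and multiply by $u_\varepsilon\varphi$, where $u_\varepsilon=w_\varepsilon+h=v_\varepsilon+h-g$:

$$0=\int\tfrac12|u_\varepsilon|^2\partial_t\varphi+(W_\varepsilon-S_\varepsilon):\nabla(u_\varepsilon\varphi)+\pi_\varepsilon u_\varepsilon\cdot\nabla\varphi .$$

Decompose

$$W_\varepsilon=\mathcal R_\varepsilon+(w_\varepsilon\otimes v_\varepsilon+g\otimes w_\varepsilon)+\big(g\otimes g-(g\otimes g)_\varepsilon\big).$$

The last term tends to zero locally uniformly. Since $\mathcal R_\varepsilon\to0$ in $L^{3/2}_{\rm loc}$ and $u_\varepsilon$ is bounded in $L^3_{\rm loc}$, the first term contributes $-\int\mathcal A_\varepsilon(v)\varphi+o(1)$. For the middle term, integration by parts gives

$$\int(w_\varepsilon\otimes v_\varepsilon+g\otimes w_\varepsilon):\nabla(w_\varepsilon\varphi)=\int\tfrac12|w_\varepsilon|^2v_\varepsilon\cdot\nabla\varphi-\varphi\,w_\varepsilon\otimes w_\varepsilon:\nabla g .$$

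All remaining terms converge by Hölder's inequality, which proves (2.3). ∎

Thus $\mathcal A(v)$ exists and can be computed from (2.3) with any ball and any $g$. If $\mathcal A(v)\ge0$, it is a Radon measure. By mollifying $\varphi$, one sees that (2.3) then equals $\int\varphi\,d\mathcal A(v)$ for Lipschitz $\varphi$ as well.

If $p\ge p_1$, then $q\ge2p'$. Hence $\mathcal R_\varepsilon\to0$ in $L^{p'}_{\rm loc}$ and $\mathcal A(v)=0$. This is the first assertion of Theorem 3.

## 3. A Caccioppoli inequality at small Reynolds number

Let $Z_a=(-a,a)\times B_a$.

**Lemma 5.** *Let $(v,S)$ be a flow on $Z_2$ with $\mathcal A(v)\ge0$ and $\int\rho\,v(t)\,dx=0$ for a.e. $t$. Suppose that*

$$\|\nabla v\|_{L^p(Z_2)}\le R,\qquad \|S\|_{L^{p'}(Z_2)}\le\gamma R,\qquad R,\gamma\in(0,1].$$

*Then, with $C=C(d,p,\rho)$,*

$$\mathcal A(v)(Z_1)\le CR^2(R+\gamma)^{1/(4d+8)}.$$

*Proof.* Put $V=v/R$, $\Sigma=S/R$ and $k(t)=\|\nabla V(t)\|_{L^p(B_2)}$. Then $\|k\|_p\le1$. By the Sobolev–Poincaré inequality,

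$$\|V(t)\|_{L^2(B_2)}+\|V(t)\|_{W^{1,p}(B_2)}\le Ck(t).$$

We estimate the kinetic energy modulo potential flows:

$$A(a)=\operatorname*{ess\,sup}_{|t|<a}\ \operatorname{dist}_{L^2(B_a)}\big(V(t),\mathcal H(B_a)\big)^2,\qquad 1\le a\le2.$$

This is a bounded function of $a$, because $V\in L^\infty(L^2)$.

**Step 1: decomposition.** Fix $1\le a<b\le2$ and put

$$\delta=(b-a)/4,\qquad B=B_{b-\delta},\qquad M=(1+A(b))^{1/4}.$$

In this proof, $\lesssim$ allows a factor $C\delta^{-N}$, with $C,N$ depending only on $d,p,\rho$. Unmarked space-time norms are taken over $(-b,b)\times B$.

Let $g(t)$ be the orthogonal projection of $V(t)$ onto $\mathcal H(B_b)$. Set $w=V-g$ and $n(t)=\|w(t)\|_{L^2(B_b)}$. Interior estimates for harmonic functions give

$$\|g(t)\|_{C^1(\overline B)}+\|w(t)\|_{W^{1,p}(B)}+n(t)\lesssim k(t),\qquad n(t)\le M^2 .$$

They also show that $g$ is bounded on $(-b,b)\times B$. From $p>3/2$, $d\ge2$ and (2.1) we obtain

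$$\|w\|_{3/2}\lesssim1,\qquad \|w\|_3\lesssim M^{4/(d+2)}\le M,\qquad \int nk\,dt\lesssim M,\qquad \int(n^3+n^2k)\,dt\lesssim M^3.\tag{3.1}$$

For the last two bounds, use $nk\lesssim Mk^{3/2}$ and $n^2k\lesssim M^3k^{3/2}$.

Apply Lemma 4 on $(-b,b)\times B$ with the potential field $Rg$, and divide the resulting $h,u,\pi,F$ by $R$. With $W=w\otimes w+w\otimes g+g\otimes w$, we have $F=RW-\Sigma+\pi\,\mathrm{Id}$ and

$$R^{-2}\int\varphi\,d\mathcal A(v)=\int\tfrac12|u|^2\partial_t\varphi+\mathcal E(\varphi),\tag{3.2}$$

where

$$\mathcal E(\varphi)=\int R\Big(\tfrac12|w|^2V\cdot\nabla\varphi-\varphi\,w\otimes w:\nabla g+W:\nabla(h\varphi)\Big)+\pi u\cdot\nabla\varphi-\Sigma:\nabla(u\varphi).$$

Split $\pi$ into the pressures generated by the three tensors $Rw\otimes w$, $R(w\otimes g+g\otimes w)$ and $-\Sigma$. Let $H_i$ be the modulus of the $i$-th tensor plus the modulus of its pressure. Use the Calderón–Zygmund theorem, (3.1), and $\|w\|_{12/5}\le\|w\|_{3/2}^{1/4}\|w\|_3^{3/4}$ to get

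$$\|H_1\|_{3/2}\lesssim RM^2,\qquad \|H_1\|_{6/5}\lesssim RM^{3/2},\qquad \|H_2(t)\|_{L^2(B)}\lesssim Rn(t)k(t),\qquad \|H_3\|_{p'}\lesssim\gamma .$$

Consequently, by (2.4),

$$\|F\|_1\lesssim RM^{3/2}+\gamma,\qquad |h|+|\nabla h|\lesssim n(t)+M^{3/2}\quad\text{on }B_{b-2\delta}.\tag{3.3}$$

**Step 2: the energy bound.** Let $\varphi$ be a cutoff supported in $Z_{a+\delta}$ and equal to 1 on $Z_a$, with $0\le\varphi\le1$ and first derivatives bounded by $C/\delta$. The estimates above give $\int_{Z_{a+\delta}}|u|^2\lesssim M^3$ and

$$\begin{aligned}
|\mathcal E(\varphi)|\lesssim{}&R\int(|w|^3+k|w|^2)+\int(H_1+H_2)(|w|+n+M^{3/2})\\
&+\int H_3(|w|+|\nabla w|+n+M^{3/2})\ \lesssim\ (R+\gamma)M^3 .
\end{aligned}\tag{3.4}$$

This bound persists when $\varphi$ is multiplied by a function of time with values in $[0,1]$. Take such functions approximating $1_{\{t<t_1\}}$ in (3.2). Since $\mathcal A(v)\ge0$, we obtain

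$$\int_{B_a}|u(t_1)|^2\lesssim M^3\qquad\text{for a.e. }|t_1|<a.$$

Now $V-u=g-h$ belongs to $\mathcal H(B_a)$. Hence, for every $\lambda\in(0,1)$,

$$A(a)\le C(b-a)^{-N}(1+A(b))^{3/4}\le\lambda A(b)+C_\lambda(b-a)^{-4N}.$$

Iterate along $a_j=2-2^{-j-1}$, $j\ge0$, with $\lambda=2^{-4N-1}$. Since $A$ is bounded, this yields $A(3/2)\le C$.

**Step 3: smallness.** Now take $a=1$ and $b=3/2$, so that $M\le C$ and $\delta=1/8$. Then $|\mathcal E(\varphi)|+\|F\|_1\le C(R+\gamma)$.

Let $\bar u(x)$ be the time average of $u$ on $Z=Z_{9/8}$. For $\varepsilon<1/8$ we have $u-u_\varepsilon=w-w_\varepsilon$ and $\partial_tu_\varepsilon=-\operatorname{div}F_\varepsilon$ on $Z$. Therefore

$$\|u-\bar u\|_{L^1(Z)}\le C\varepsilon+C\varepsilon^{-d-1}(R+\gamma),\qquad \|u\|_{L^3(Z)}\le C.$$

Choose $\varepsilon=(R+\gamma)^{1/(d+2)}/16$. Interpolation gives $\|u-\bar u\|_{L^2(Z)}\le C(R+\gamma)^{1/(4d+8)}$. Since

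$$\int|u|^2\partial_t\varphi=\int(|u|^2-|\bar u|^2)\partial_t\varphi,$$

the lemma follows from (3.2). ∎

## 4. Proof of Theorem 3

Let $p_0<p<p_1$ and $\mathcal A=\mathcal A(v)\ge0$.

### 4.1. Tubes

Let $r,\tau>0$, and let $X$ solve $X'=v_r(t,X)$ for $|t-t_0|<2\tau$. Define

$$\mathcal T_a=\{(t,x):|t-t_0|<a\tau,\ |x-X(t)|<ar\},$$

and suppose that $\mathcal T_2\Subset Q$. The curve $X$ is Lipschitz, since $|v_r|\le Cr^{-d/2}$. For a constant symmetric matrix $S_0$ and $t=t_0+\tau t'$, put

$$\tilde v(t',y)=\frac\tau r\big(v(t,X(t)+ry)-X'(t)\big),\qquad \tilde S(t',y)=\frac{\tau^2}{r^2}\big(S(t,X(t)+ry)-S_0\big).$$

Then $(\tilde v,\tilde S)$ is a flow on $Z_2$. This follows by changing variables in the weak formulation. The acceleration of the frame disappears because compactly supported solenoidal fields have zero spatial integral. The equation for $X$ gives $\int\rho\,\tilde v(t')\,dy=0$.

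The tensor $\mathcal R_\varepsilon$ is unchanged when a function of time is added to $v$. Also, (2.3) allows Lipschitz test functions. We may therefore change variables in $\mathcal A_\varepsilon$ and pass to the limit. This gives $\mathcal A(\tilde v)\ge0$ and

$$\mathcal A(\mathcal T_1)=r^{d+2}\tau^{-2}\mathcal A(\tilde v)(Z_1).\tag{4.1}$$

### 4.2. The measure $\mathcal A$ is singular

Let $z=(t_0,x_0)$ be a Lebesgue point, with respect to the cylinders $C_r$, of $|v|$, of $|\nabla v|^p$, and of $S$ in the $L^{p'}$ sense. Take $\tau=r^2$, $X(t_0)=x_0$ and $S_0=S(z)$.

As long as $|X(t)-x_0|\le r$ and $|t-t_0|\le2r^2$,

$$|X(t)-x_0|\le Cr^{-d}\int_{C_{2r}(z)}|v|=O(r^2).$$

For small $r$ we therefore have $C_{r/2}(z)\subset\mathcal T_1$ and $\mathcal T_2\subset C_{3r}(z)$. It follows that $\|\nabla\tilde v\|_p=O(r^2)$ and $\|\tilde S\|_{p'}=o(r^2)$.

Lemma 5 applies with $R=C(z)r^2$ and $\gamma=o(1)$. By (4.1), $\mathcal A(C_{r/2}(z))=o(r^{d+2})$. This holds for almost every $z$, so $\mathcal A$ is singular with respect to Lebesgue measure.

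### 4.3. A covering argument at one spatial scale

**Proposition 6.** *Let $\nu$ be a measure with $0\le\nu\le\mathcal A$. Suppose that $\nu(C_r(z))\le C_0r^s$ for all $z$ and all $r<r_0$. Then $\nu$ is absolutely continuous.*

*Proof.* It suffices to prove $\nu(K)=0$ for a compact Lebesgue-null set $K\subset Q'=I'\times B'$, where $B'$ is a ball and $I'\times2B'\Subset Q$.

Extend $v|_{Q'}$ to a compactly supported solenoidal field

$$\bar v\in L^\infty(\mathbb R;L^2(\mathbb R^d))\cap L^q(\mathbb R^{1+d}).$$

To do so, cut off in space, correct the divergence with the Bogovskii operator on $2B'\setminus\overline{B'}$, and extend by zero in time. Set

$$G=1+|\bar v|^q+1_{Q'}(|\nabla v|^p+|S|^{p'}).$$

We prove that, for every open $U$ with $K\subset U\Subset Q'$,

$$\nu(K)\le C\int_UG,\tag{4.2}$$

with $C$ independent of $U$. Since $K$ is null, this implies $\nu(K)=0$.

Fix a small $r$, and let $X(t,y)$ be the flow map of $\bar v_r$. Each map $X(t,\cdot)$ preserves Lebesgue measure. For the moment fix $y$, write $X(t)=X(t,y)$, and put

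$$\Gamma(t)=r^{-d}\int_{B_{2r}(X(t))}G(t,x)\,dx .$$

Let $E_y$ be the compact set of times $t$ for which some $(t,x)\in K$ has $|x-X(t)|\le r$.

**Step 1: intrinsic intervals.** For $t_0\in E_y$ and $0<\tau\le1$, define $\Lambda(\tau)\ge1$ by

$$\tau\Lambda(\tau)^p=\int_{t_0-2\tau}^{t_0+2\tau}\Gamma\,dt\le Cr^{-d}.$$

The function $\Phi(\tau)=\tau\Lambda(\tau)^{p-2}$ is continuous. It tends to zero as $\tau\to0$: for $p\le2$ it is at most $\tau$, and for $p>2$ it is at most $\tau^{2/p}(Cr^{-d})^{1-2/p}$.

Moreover, $\Phi(1)\ge1$ if $p\ge2$, and $\Phi(1)\ge cr^{d(2-p)/p}$ if $p<2$. Since $d(2-p)<2p$, in both cases $\Phi(1)>r^2$ for small $r$. Choose $\tau$ with $\Phi(\tau)=r^2$. Writing $J=(t_0-\tau,t_0+\tau)$ and $\Lambda=\Lambda(\tau)$, we have

$$\tau=r^2\Lambda^{2-p},\qquad \int_{2J}\Gamma\,dt=r^2\Lambda^2 .\tag{4.3}$$

In particular, $\Lambda\le Cr^{-(d+2)/2}$. Thus $\tau\le r^2$ if $p\ge2$, and $\tau\le Cr^{p(d+2)/2-d}$ if $p<2$. Because $p>p_0$, we get $\tau r^{-d/2}\to0$ as $r\to0$, uniformly in $y$ and $t_0$. Since $|X'|\le Cr^{-d/2}$, all the associated tubes satisfy $\mathcal T_2\subset U$ once $r$ is small. On these tubes $\bar v=v$, so §4.1 applies.

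**Step 2: each such tube satisfies**

$$\nu(\mathcal T_1)\le Cr^{d+2}\Lambda^2 .\tag{4.4}$$

Put $R=\tau\Lambda=r^2\Lambda^{3-p}$. With $S_0=0$, (4.3) gives

$$\|\nabla\tilde v\|_{L^p(Z_2)}\le R,\qquad \|\tilde S\|_{L^{p'}(Z_2)}\le\tau^2r^{-2}\Lambda^{p-1}=R.$$

If $R\le1$, then (4.4) follows from Lemma 5 with $\gamma=1$, from (4.1), and from $\nu\le\mathcal A$.

Suppose that $R>1$. Since $|X'|\le C\Gamma^{1/q}$, the length of $X|_J$ is at most $C\tau\Lambda^{d/(d+2)}$. Cut $J$ into pieces of duration at most $r^2$ on which $X$ moves by at most $r$. This covers $\mathcal T_1$ by at most

$$C\big(1+\tau r^{-2}+\tau r^{-1}\Lambda^{d/(d+2)}\big)$$

cylinders of radius $2r$. Using the hypothesis on $\nu$ and $\Lambda^{-1}<r^{2/(3-p)}$, we obtain

$$\frac{\nu(\mathcal T_1)}{r^{d+2}\Lambda^2}\le Cr^{s-d-2}\Big(\Lambda^{-2}+\Lambda^{-p}+r\Lambda^{\frac d{d+2}-p}\Big)\le C(r^{a_1}+r^{a_2}+r^{a_3}),$$

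where

$$(3-p)(a_1,a_2,a_3)=\begin{cases}(\frac{11}5-p,\ p-\frac95,\ 0),&d=3,\\ (4-2p,\ 0,\ 2-p),&d=2.\end{cases}$$

All these exponents are nonnegative, which proves (4.4).

**Step 3: summation along one trajectory.** Cover $E_y$ by a minimal finite family $\mathcal J$ of the intervals from Step 1. No time lies in more than two of them. Run through $\mathcal J$ in order of decreasing $\Lambda_J$, and select $J$ if $2J$ is disjoint from the doubles of the intervals already selected.

Every $J\in\mathcal J$ can then be assigned to a selected $J'$ with $\Lambda_J\le\Lambda_{J'}$ and $2J\cap2J'\ne\emptyset$. Fix $J'$ and $j\ge0$, and consider the intervals assigned to $J'$ with

$$2^{-j-1}\Lambda_{J'}<\Lambda_J\le2^{-j}\Lambda_{J'}.$$

By (4.3), their lengths are comparable to $2^{-j(2-p)}|J'|$. They lie in an interval of length $C(1+2^{-j(2-p)})|J'|$. By bounded overlap, there are at most $C(1+2^{j(2-p)})$ of them. Hence

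$$\sum_{J\in\mathcal J}r^2\Lambda_J^2\le C\sum_{J'\ \rm selected}r^2\Lambda_{J'}^2\sum_{j\ge0}(2^{-2j}+2^{-pj})\le C\sum_{J'\ \rm selected}\int_{2J'}\Gamma\,dt .$$

The selected doubles are disjoint and their tubes lie in $U$. Together with (4.4), this gives

$$\nu\big(\{(t,x)\in K:|x-X(t,y)|<r\}\big)\le C\int_U1_{\{|x-X(t,y)|<2r\}}\,G\,dx\,dt .$$

Integrate over $y\in\mathbb R^d$. By Fubini's theorem and preservation of measure, $|B_r|\,\nu(K)\le C|B_{2r}|\int_UG$. This is (4.2). ∎

### 4.4. Conclusion

For compact $K\subset Q$ and large $j$, let

$$K_j=\{z\in K:\mathcal A(C_r(z))\le jr^s\text{ for all }r<1/j\}.$$

This set is closed. A cylinder of radius $r$ that meets $K_j$ at $z$ is contained in $C_{2r}(z)$. Proposition 6 therefore applies to the restriction of $\mathcal A$ to $K_j$. This restriction is absolutely continuous, and it is singular by §4.2. So it vanishes.

It follows that $\mathcal A$ is concentrated on

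$$E=\{z\in Q:\limsup_{r\to0}r^{-s}\mathcal A(C_r(z))=\infty\}.$$

For open $U\Subset Q$ and any $\lambda>0$, the Vitali covering lemma gives $\mathcal P^s(E\cap U)\le C\lambda^{-1}\mathcal A(U)$. Thus $\mathcal P^s(E)=0$, and Theorem 3 is proved. ∎

## 5. Proof of Theorem 2

**Step 1: renormalization.** For $b\in C^2(\mathbb R)$ with $b'$ and $b''$ bounded, define

$$\sigma_b=\partial_tb(\eta)+\operatorname{div}\big(b(\eta)v-\kappa\nabla b(\eta)\big)-b'(\eta)\frac f\theta-(b'-b'')(\eta)\,\kappa|\nabla\eta|^2.\tag{5.1}$$

Note that $\operatorname{div}(\eta v)=v\cdot\nabla\eta\in L^1_{\rm loc}$. Let a superscript $\varepsilon$ denote space-time mollification. Mollify the definition of $\sigma$ and multiply by $b'(\eta^\varepsilon)$.

The functions $\nabla\eta^\varepsilon$ and $(\kappa\nabla\eta)^\varepsilon$ converge in $L^2_{\rm loc}$. The mollifications of $v\cdot\nabla\eta$, $f/\theta$ and $\kappa|\nabla\eta|^2$ converge in $L^1_{\rm loc}$. The factors $b'(\eta^\varepsilon)$ and $b''(\eta^\varepsilon)$ converge boundedly in measure. Hence

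$$b'(\eta^\varepsilon)\sigma^\varepsilon\to\sigma_b\quad\text{in distributions}.\tag{5.2}$$

Thus $b\mapsto\sigma_b$ is linear, and $b'\ge0$ implies $\sigma_b\ge0$.

**Step 2: domination by $\mathcal A(v)$.** For $k\ge1$ let $b_k(y)=k\log(1+e^y/k)$. Its first two derivatives are bounded, and

$$b_k'(\eta)=\frac{k\theta}{k+\theta},\qquad (b_k'-b_k'')(\eta)=\frac{k\theta^2}{(k+\theta)^2}\ge0,\qquad 0\le b_k(\eta)\uparrow\theta .$$

Let $\beta$ satisfy $0\le\beta'\in C_c^\infty(\mathbb R)$. There is $C_\beta>0$ with $\beta'\le C_\beta b_1'\le C_\beta b_k'$ for all $k$. By Step 1,

$$0\le\sigma_\beta\le C_\beta\sigma_{b_k}\le C_\beta\Big[\partial_tb_k(\eta)+\operatorname{div}\big(b_k(\eta)v-\kappa\nabla b_k(\eta)\big)-\frac{kf}{k+\theta}\Big].$$

Let $k\to\infty$. Dominated convergence and (1.5) give

$$0\le\sigma_\beta\le C_\beta\,\mathcal A(v).$$

In particular, $\mathcal A(v)\ge0$. By Theorem 3, and since $s<2\le d$, the measure $\sigma_\beta$ is concentrated on a $\mathcal P^d$-null set.

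**Step 3: $\sigma_\beta$ does not charge such sets.** Since $\beta$ is bounded, (5.1) has the form

$$\sigma_\beta=\partial_tF_0+\operatorname{div}F_1+F_2,\qquad F_0\in L^\infty,\quad F_1\in L^2_{\rm loc},\quad F_2\in L^1_{\rm loc}.$$

Let $K\subset Q$ be compact with $\mathcal P^d(K)=0$. Cover it by finitely many cylinders $C_{r_i}(z_i)$ that meet $K$ and satisfy $\sum r_i^d<\delta$. Take standard cutoffs $\varphi_i$ equal to 1 on $C_{r_i}(z_i)$ and supported in $C_{2r_i}(z_i)$. The Lipschitz function $\varphi=\max_i\varphi_i$ satisfies

$$\|\partial_t\varphi\|_1+\|\nabla\varphi\|_2^2+|\operatorname{supp}\varphi|\le C\delta .$$

Therefore

$$\sigma_\beta(K)\le\int\varphi\,d\sigma_\beta\le C\delta+C\delta^{1/2}+\int_{\operatorname{supp}\varphi}|F_2|\longrightarrow0\qquad(\delta\to0).$$

By inner regularity and Step 2, $\sigma_\beta=0$.

Finally, take $\beta_j(y)=\int_0^y\chi(z/j)\,dz$, where $0\le\chi\in C_c^\infty(\mathbb R)$ equals 1 near 0. Dominated convergence in (5.1) gives $\sigma=\lim_j\sigma_{\beta_j}=0$. ∎

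**Remark.** By (5.2), all the renormalized equalities $\sigma_b=0$ hold. If (1.5) is an equality, then taking $b=b_k$ gives

$$\mathcal A(v)=\lim_{k\to\infty}\frac{k\,\kappa|\nabla\theta|^2}{(k+\theta)^2}\quad\text{in distributions}.$$

In this sense, anomalously dissipated energy enters the heat equation only at infinite temperature.

## 6. Proof of Theorem 1

### 6.1. Approximation

Fix $\ell>\max(3,p)$. For $n\in\mathbb N$, set $\theta^n(t)=\min(\theta_0,m+n)$ for $t\le0$, and write $\tilde\theta^n(t)=\theta^n(t-T/n)$. On successive time intervals of length $T/n$, on which $\tilde\theta^n$ is already known, we solve two problems.

First, solve the momentum equation with no-slip conditions, $v^n(0)=v_0$, and stress $S^n+P^n$, where

$$S^n=S^*(\tilde\theta^n,Dv^n),\qquad P^n=n^{-1}|Dv^n|^{\ell-2}Dv^n .$$

This stress is a strictly monotone Carathéodory function with $\ell$-growth and $\ell$-coercivity. For such a stress and solenoidal $L^2$ data there is a weak solution in $L^\infty(L^2)\cap L^\ell(W^{1,\ell}_{0,\rm div})$; see [15, Chapter 2, §5] and [11]. Since $\ell\ge p_1$, the solution is continuous in $L^2$ and satisfies

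$$\tfrac12\|v^n(t)\|_2^2+\int_0^t\!\!\int_\Omega e^n=\tfrac12\|v_0\|_2^2,\qquad e^n:=(S^n+P^n):Dv^n\ge0 .\tag{6.1}$$

Second, let $f^n$ be a truncation of $e^n$ at a level so high that the $L^1$ error on the current interval is at most $n^{-2}$. Solve the linear problem

$$\partial_t\theta^n+v^n\cdot\nabla\theta^n-\operatorname{div}(\kappa(\tilde\theta^n)\nabla\theta^n)=f^n,\qquad \theta^n=\hat\theta\ \text{ on }\partial\Omega.\tag{6.2}$$

Here $f^n$ is bounded and $v^n\in L^2(L^\infty)$. The Galerkin method gives a solution with

$$\theta^n-\hat\theta\in L^2(W_0^{1,2})\cap C(L^2),\qquad \partial_t\theta^n\in L^2(W^{-1,2}).$$

Testing with $\min(\theta^n-m,0)$ shows that $\theta^n\ge m$. After $n$ steps the functions are defined on $Q$, and $\|e^n-f^n\|_{L^1(Q)}\le1/n$.

### 6.2. Compactness

By (6.1), Korn's inequality and interpolation, $v^n$ is bounded in $L^\infty(L^2)\cap L^p(W^{1,p})\cap L^q(Q)$, and $S^n$ is bounded in $L^{p'}(Q)$. Also,

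$$\|P^n\|_{L^{\ell'}(Q)}\le Cn^{-1/\ell},\qquad \|v^n\|_{L^\ell(Q)}=o(n^{1/\ell}).\tag{6.3}$$

The second bound follows from $\|\nabla v^n\|_{L^\ell(Q)}\le Cn^{1/\ell}$ and the spatial inequality $\|w\|_\ell\le\delta\|\nabla w\|_\ell+C_\delta\|w\|_2$.

The derivatives $\partial_tv^n$ are bounded in $L^{\ell'}((W^{1,\ell}_{0,\rm div})^*)$. By the Aubin–Lions and Arzelà–Ascoli theorems, along a subsequence,

$$\begin{gathered}
v^n\to v\ \text{ in }L^a(Q)\ (a<q),\qquad v^n(t)\rightharpoonup v(t)\ \text{ in }L^2\text{ for every }t,\\
\nabla v^n\rightharpoonup\nabla v\ \text{ in }L^p(Q),\qquad S^n\rightharpoonup S\ \text{ in }L^{p'}(Q).
\end{gathered}$$

The pair $(v,S)$ is a flow, and $v$ is weakly continuous with $v(0)=v_0$. Since $\|v(t)\|_2\le\|v_0\|_2$, we have $v(t)\to v_0$ strongly as $t\to0$. Then (6.1) gives

$$\lim_{t\to0}\limsup_{n\to\infty}\int_0^t\!\!\int_\Omega e^n=0.\tag{6.4}$$

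Next, test (6.2) with $\psi(\theta^n-\hat\theta)$, where $\psi(y)=\operatorname{sign}(y)\,(1-(1+|y|)^{-\gamma})$ and $0<\gamma<1$. The convective term is bounded by $\|v^n\cdot\nabla\hat\theta\|_{L^1(Q)}$. The diffusive term containing $\nabla\hat\theta$ is handled by Young's inequality. We obtain

$$\sup_t\|\theta^n(t)\|_1+\int_Q\frac{|\nabla\theta^n|^2}{(\theta^n)^{1+\gamma}}\le C_\gamma .$$

Thus $\eta^n=\log\theta^n$ and $(\theta^n)^\alpha$, for $\alpha<1/2$, are bounded in $L^2(W^{1,2})$. As in [5], the Gagliardo–Nirenberg inequality bounds $\theta^n$ in $L^{2\alpha+2/d}(Q)$. Hölder's inequality then bounds $\nabla\theta^n$ in $L^a(Q)$ for $a<(d+2)/(d+1)$.

Since $\frac d{d+2}+\frac13<1$, the product $\theta^nv^n$ is bounded in $L^a(Q)$ for some $a>1$. So $\partial_t\theta^n$ is bounded in $L^1(W^{-3,2})$. By the Aubin–Lions–Simon lemma and continuity of translations, along a subsequence,

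$$\theta^n\to\theta,\qquad \tilde\theta^n\to\theta\qquad\text{in }L^1(Q)\text{ and a.e.}$$

The limit satisfies $\theta\ge m$ and has the integrability and boundary values stated in part 1.

### 6.3. The limit of the dissipation

We claim that

$$e^n\to S:Dv+\mathcal A(v)\quad\text{in distributions on }Q.\tag{6.5}$$

Let $B\subset\Omega$ be a ball and $\varphi\in C_c^\infty((0,T)\times B)$. The pair $(v^n,S^n+P^n)$ is a flow with exponent $\ell\ge p_1$, so $\mathcal A(v^n)=0$. Lemma 4 with $g=0$ gives

$$\begin{aligned}
\int e^n\varphi=\int\Big[&\tfrac12|u^n|^2\partial_t\varphi+\tfrac12|v^n|^2v^n\cdot\nabla\varphi+v^n\otimes v^n:\nabla(h^n\varphi)\\
&+\pi^nu^n\cdot\nabla\varphi-(S^n+P^n):\big(v^n\otimes\nabla\varphi+\nabla(h^n\varphi)\big)\Big].
\end{aligned}$$

The part of $\pi^n$ generated by $v^n\otimes v^n$ converges strongly in $L^{3/2}$. The part generated by $S^n$ converges weakly in $L^{p'}$. The part generated by $P^n$ is $O(n^{-1/\ell})$ in $L^{\ell'}$.

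By the mollified form of (2.2), $h^n\to h$ and $\nabla h^n\to\nabla h$ pointwise and boundedly on $\operatorname{supp}\varphi$, where $h$ is the field associated with $(v,S)$. Hence $u^n\to u$ in $L^3\cap L^p$ there. By (6.3), the terms containing $P^n$ or its pressure tend to zero. Passing to the limit and comparing with (2.3) proves (6.5).

### 6.4. Identification of the stress

For symmetric $\xi\in L^p(Q)$, monotonicity gives

$$e^n\ge L^n_\xi:=S^n:\xi+S^*(\tilde\theta^n,\xi):(Dv^n-\xi).\tag{6.6}$$

By dominated convergence, $S^*(\tilde\theta^n,\xi)\to S^*(\theta,\xi)$ in $L^{p'}$. Thus $L^n_\xi$ converges weakly in $L^1$ to $S:\xi+S^*(\theta,\xi):(Dv-\xi)$. With (6.5), this yields

$$(S-S^*(\theta,\xi)):(Dv-\xi)+\mathcal A(v)\ge0.$$

The choice $\xi=Dv$ shows that $\mathcal A(v)\ge0$, and (6.1) shows that its mass is finite. Theorem 3 now gives part 3.

In particular, $\mathcal A(v)$ is singular. Taking absolutely continuous parts gives $(S-S^*(\theta,\xi)):(Dv-\xi)\ge0$ a.e. Choose $\xi=Dv\pm\lambda\xi_0$, with $\xi_0$ a constant symmetric matrix, and let $\lambda\downarrow0$. We obtain $S=S^*(\theta,Dv)$.

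By (6.4), the convergence (6.5) extends to test functions in $C_c^\infty((-\infty,T)\times\Omega)$. Passing to the limit in (6.2) therefore gives (1.4) with initial value $\theta_0$.

### 6.5. The entropy equality

Test (6.2) with $\varphi/\theta^n$, where $0\le\varphi\in C_c^\infty((-\infty,T)\times\Omega)$. Since $1/\theta^n\to1/\theta$ boundedly a.e., we have $L^n_{Dv}/\theta^n\rightharpoonup S:Dv/\theta$ in $L^1$. Also,

$$\sqrt{\kappa(\tilde\theta^n)}\,\nabla\eta^n\rightharpoonup\sqrt{\kappa(\theta)}\,\nabla\eta\quad\text{in }L^2(Q).$$

By (6.6) and weak lower semicontinuity,

$$\int_Q\Big[-\eta\,\partial_t\varphi-(\eta v-\kappa(\theta)\nabla\eta)\cdot\nabla\varphi\Big]\ge\int_Q\Big(\frac{S:Dv}\theta+\kappa(\theta)|\nabla\eta|^2\Big)\varphi+\int_\Omega\varphi(0)\log\theta_0 .\tag{6.7}$$

Theorem 2 applies with $f=S:Dv$ and gives (1.3) in distributions on $Q$.

For continuity in time we use [16, Theorem 1.1]: if $y\in L^2(0,T;W_0^{1,2})$ and $\partial_ty\in L^2(0,T;W^{-1,2})+L^1(Q)$, then $y\in C([0,T];L^1)$. By (1.3), this applies to $y=\chi\eta$ for every $\chi\in C_c^\infty(\Omega)$. Since $\theta\ge m$ and $\theta\in L^\infty(L^1)$, the entropy lies in $L^\infty(L^a)$ for every finite $a$. Hence $\eta\in C([0,T];L^a(\Omega))$ for every finite $a$. In particular, $\theta=e^\eta$ is continuous in time with respect to convergence in measure.

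Equation (1.3) now holds up to $t=0$ with initial value $\eta(0)$. Comparison with (6.7) gives $\eta(0)\ge\log\theta_0$. On the other hand, (1.4) gives

$$\operatorname*{ess\,lim}_{t\to0}\int_\Omega\theta(t)\chi=\int_\Omega\theta_0\chi\qquad(0\le\chi\in C_c^\infty(\Omega)).$$

Fatou's lemma then yields $e^{\eta(0)}\le\theta_0$. Thus $\eta(0)=\log\theta_0$, which proves part 2.

### 6.6. Continuity in $L^1$

For $k\ge\|\hat\theta\|_\infty$, test (6.2) with $\min((\theta^n-k)_+,1)$. This gives

$$\int_\Omega(\theta^n(t)-k-1)_+\le\int_\Omega(\theta_0-k)_++\int_0^t\!\!\int_{\{\theta^n>k\}}e^n .\tag{6.8}$$

By (6.4) and Fatou's lemma,

$$\limsup_{t\to0}\int_\Omega(\theta(t)-k-1)_+\le\int_\Omega(\theta_0-k)_+ .$$

The right side tends to zero as $k\to\infty$. Together with convergence in measure, this gives $\theta(t)\to\theta_0$ in $L^1$ and completes part 1.

Assume now the energy equality of part 4. By (6.1),

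$$\limsup_n\int_Qe^n\le\int_QS:Dv=\lim_n\int_QL^n_{Dv}.$$

In view of (6.6), $e^n-L^n_{Dv}\to0$ in $L^1(Q)$. Hence $e^n\rightharpoonup S:Dv$ in $L^1(Q)$. It follows that $\mathcal A(v)=0$ and that $(e^n)$ is uniformly integrable.

Since $|\{\theta^n>k\}|\le C/k$, the right side of (6.8) tends to zero as $k\to\infty$, uniformly in $n$ and $t$. By Fatou's lemma, $\{\theta(t):0\le t\le T\}$ is uniformly integrable. Vitali's theorem now gives $\theta\in C([0,T];L^1)$.

Finally, if $p\ge p_1$, then $v\otimes v\in L^{p'}(Q)$, so $\partial_tv\in L^{p'}(0,T;(W^{1,p}_{0,\rm div})^*)$. Thus $v\in C([0,T];L^2)$, and testing the momentum equation with $v$ gives the energy equality. This proves part 4 and Theorem 1. ∎

## References

1. A. Abbatiello, M. Bulíček, P. Kaplický, *On solutions for a generalized Navier–Stokes–Fourier system fulfilling the entropy equality*, Philos. Trans. Roy. Soc. A 380 (2022); arXiv:2201.07024.
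2. A. Abbatiello, M. Bulíček, P. Kaplický, *On the exponential decay in time of solutions to a generalized Navier–Stokes–Fourier system*, arXiv:2210.10878.
3. A. Abbatiello, M. Bulíček, P. Kaplický, *On the stability of solutions to non-Newtonian Navier–Stokes–Fourier-like systems in the supercritical case*, arXiv:2601.16868.
4. A. Abbatiello, M. Bulíček, D. Lear, *On the existence of solutions to generalized Navier–Stokes–Fourier system with dissipative heating*, Meccanica 59 (2024); arXiv:2401.17030.
5. L. Boccardo, T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989).
6. M. Bulíček, E. Feireisl, J. Málek, *A Navier–Stokes–Fourier system for incompressible fluids with temperature dependent material coefficients*, Nonlinear Anal. Real World Appl. 10 (2009).
7. M. Bulíček, P. Kaplický, L. Wintrová, *On the continuity in time of solutions to a generalized Navier–Stokes–Fourier system*, arXiv:2510.21218.
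8. M. Bulíček, J. Málek, K. R. Rajagopal, *Mathematical analysis of unsteady flows of fluids with pressure, shear-rate, and temperature dependent material moduli that slip at solid boundaries*, SIAM J. Math. Anal. 41 (2009).
9. L. Caffarelli, R. Kohn, L. Nirenberg, *Partial regularity of suitable weak solutions of the Navier–Stokes equations*, Comm. Pure Appl. Math. 35 (1982).
10. G. Dal Maso, F. Murat, L. Orsina, A. Prignet, *Renormalized solutions of elliptic equations with general measure data*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999).
11. L. Diening, M. Růžička, J. Wolf, *Existence of weak solutions for unsteady motions of generalized Newtonian fluids*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010).
12. J. Duchon, R. Robert, *Inertial energy dissipation for weak solutions of incompressible Euler and Navier–Stokes equations*, Nonlinearity 13 (2000).
13. E. Feireisl, J. Málek, *On the Navier–Stokes equations with temperature-dependent transport coefficients*, Differ. Equ. Nonlinear Mech. (2006), Art. 90616.
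14. J. Kinnunen, J. L. Lewis, *Higher integrability for parabolic systems of $p$-Laplacian type*, Duke Math. J. 102 (2000).
15. J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.
16. A. Porretta, *Existence results for nonlinear parabolic equations via strong convergence of truncations*, Ann. Mat. Pura Appl. 177 (1999).
17. A. Vasseur, *Higher derivatives estimate for the 3D Navier–Stokes equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 27 (2010).
18. J. Wolf, *Existence of weak solutions to the equations of non-stationary motion of non-Newtonian fluids with shear rate dependent viscosity*, J. Math. Fluid Mech. 9 (2007).
19. J. Yang, *Construction of maximal functions associated with skewed cylinders generated by incompressible flows and applications*, arXiv:2008.05588.
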